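# On the Uncomputability of Secure Source Coding with Side Information at the Encoder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study secure source coding when the encoder and the decoder share side information (S.I.), and an eavesdropper with its own S.I. reads the message. Chia and Kittichokechai bounded the rate-distortion-information leakage rate (R.D.I.) region of this problem and determined it in special cases. We show that the general region has no computable characterization. For lossless reconstruction, their scheme becomes optimal when applied to blocks. However, no algorithm can approximate the minimum leakage rate to within any fixed number of bits from the joint pmf. This holds even if the source and the shared S.I. are independent and uniform, that is, for a Shannon cipher system whose plaintext and key leak through a memoryless side channel. Hence no single-letter or finite-letter formula exists, and every computable inner or outer bound is arbitrarily loose for some source. The same holds under logarithmic loss and under list or entropy constraints.

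## I. Introduction

Suppose that an encoder must convey a memoryless source $X^n$ by a public message $M$, as in Figure 1. The encoder and the decoder know $Y^n$, and the eavesdropper knows $Z^n$. How small can the leakage rate $I(X^n;M,Z^n)/n$ be? If $Y$ is a key independent of $X$ and $Z$ is absent, this is Shannon's cipher system [2], and the answer is $[H(X)-H(Y)]^+$.

```
           Y^n                 Y^n
            |                   |
X^n ---> Encoder ---- M ----> Decoder ---> reconstruction
                      |
                      +-----> Eavesdropper <--- Z^n
```
*Figure 1. Secure source coding with S.I. at the encoder.*

Secure compression with S.I. was studied in [3] and [4]. Villard and Piantanida [5] found the R.D.I. region when the encoder does not know $Y^n$. The closest work to ours is that of Chia and Kittichokechai [1], who gave inner and outer bounds for Figure 1. Their bounds meet when S.I. at the encoder does not improve the rate-distortion function, provided that either $X-Y-Z$ or the decoder also knows $Z^n$. Kittichokechai and Caire [6] later bounded the region of a more general remote source model. Ghourchian et al. [7] added an independent shared key to [5] and solved that problem, as a step toward general S.I. at all three terminals. These works leave Figure 1 open, even for lossless reconstruction. We settle it in the negative.

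Undecidability is known for channels with memory [8], network coding [9] and limits of entropy functions [10]. Agarwal [11] used it to exclude certain finite-letter formulas for Markov channels. In those problems the memory or the number of variables is unbounded. Here there are three i.i.d. sequences and one message.

Our source of hardness is the theorem of Bowen, Chapman, Lubotzky and Vidick on subgroup tests [12], [13], which builds on MIP\* = RE [14]. The leakage problem is an entropy characterization problem [15, Ch. 15] for the observations $Y$, $Z$ and $(X,Z)$. These cannot be chosen freely: the first is a function of the encoder's input, and the third always contains the second. The main work is to embed a subgroup test despite this restriction.

Section II gives definitions. The results are arranged as follows.

- Section III gives an exact multi-letter formula for the lossless region and states the main result, that it cannot be approximated.
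- Section IV proves this through a guessing game that encodes the halting problem and can be simulated by a source.
- Section V treats logarithmic loss (log-loss) and amplification measures.

Section VI concludes. The longer proofs are in the appendices.

## II. Definitions

All random variables are finite, logarithms are to base 2, and $[n]=\{1,\dots,n\}$. Bit strings are added modulo 2.

### A. Codes and the R.D.I. region

Let $(X^n,Y^n,Z^n)$ be i.i.d. A code has a stochastic encoder $p(m|x^n,y^n)$ with at most $2^{nR}$ messages and a decoder $\hat x^n(m,y^n)$. A triple $(R,D,\Delta)$ is achievable if some sequence of codes has limiting expected distortion at most $D$ and limiting leakage rate at most $\Delta$. The R.D.I. region is the closure of the set of achievable triples.

Let $\Delta^*$ be the least $\Delta$ such that $(R,0,\Delta)$ is in the region for some $R$ under Hamming distortion. A *cipher source* is a rational pmf $p(x,y,z)$ under which $X$ and $Y$ are independent and uniform.

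### B. Deficiency

Let $A$ be a bit string whose set of coordinates is determined by $B$. Its *deficiency* is
$$\delta(A|B)=\mathrm E[\text{length of }A]-H(A|B).$$
We use three properties.

**(D1)** Deficiency is nonnegative and obeys the chain rule. Also, $\delta(A|B,C)=\delta(A|B)+I(A;C|B)$.

**(D2)** Let $A=(A_j)$. Suppose that, given $B$, the index set $J$ is independent of $A$ and contains each index with probability at most $p$. Then $\delta(A_J|B,J)\le p\,\delta(A|B)$. This is Shearer's inequality [16]. It follows by bounding each chain rule term by $\delta(A_j|B,A_{<j})$.

**(D3)** Let $A$ have $O(n)$ bits. If $B$ predicts $a$ of them on average, with $o(n)$ errors on average, then $\delta(A|B)\ge a-o(n)$. Indeed, the error set has entropy $o(n)$, as does any set of expected size $o(n)$ in a universe of size $O(n)$.

### C. Guessing games

A *game* specifies a finite set of classes, a label length for each class, and a target length $\ell'$. Let $\ell$ be the sum of the label lengths.

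At block length $n$, a *site* is a pair consisting of a class and a position in $[n]$. Each site carries a *label*, a bit string of the length of its class. Each position $i$ carries a *target* $T_i\in\{0,1\}^{\ell'}$. We write $L$ and $T$ for all labels and all targets.

Each site is revealed independently with probability $\eta=1/4$, and $S$ is the set of revealed sites. The *view* $V_j$ lists the revealed sites at position $j$ with their labels. A *guess* $K_i$ assigns values to some of the bits of $T_i$.

A *strategy* is any joint law of $(\Theta,L,T,S,K)$ in which $S$ is independent of $(\Theta,L,T)$. Its *profile* $q$ is the law of $(K_I,T_I)$ for a uniform position $I$. Its *cost* is
$$\rho=\frac1n\big[\delta(L|\Theta)+\delta(T|\Theta)+H(K|\Theta,S,L_S)\big].$$
The cost places no restriction on how $L$ and $T$ are coupled. For a payoff function $c(k,t)$, let $\langle c,q\rangle$ be its mean under $q$.

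A strategy is *$d$-local* if $\Theta$ is constant, $L$ and $T$ are each uniform, and there are permutations $\sigma_1,\dots,\sigma_d$ of $[n]$ such that each $K_i$ is a function of $V_{\sigma_1(i)},\dots,V_{\sigma_d(i)}$. This function may depend on $i$.

## III. Lossless reconstruction with S.I. at encoder and decoder

### A. Matching multi-letter bounds

Put $\alpha=H(X|Y)-H(Y|X,Z)$. For $U-(X^n,Y^n)-Z^n$, define
$$f(U)=\tfrac1n\big[I(U;Z^n)-I(U;Y^n)\big],\qquad g(U)=\tfrac1n I(U;X^n|Z^n),$$
$$\Delta_n=I(X;Z)+\inf_U\max\{g(U),\,\alpha-f(U)\}.$$

**Proposition 1.** *At zero Hamming distortion, the R.D.I. region is given by $R\ge H(X|Y)$ and $\Delta\ge\Delta^*=\inf_n\Delta_n$. Any code with $H(X^n|M,Y^n)\le n\epsilon$ has leakage rate at least $\Delta^*-\epsilon$.*

*Proof.* By [1, Proposition 2], for any $p(u,v|x,y)$ and $\hat x(u,v,y)$ meeting the distortion constraint, one can achieve all
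$$R>I(X;U,V|Y),\qquad \Delta>I(X;Z,U)+\big[I(V;X|U,Y)-H(Y|U,V,X,Z)\big]^+.$$
Take $V=X$. The identity
$$I(U;X|Z)+H(X|U,Y)-H(Y|U,X,Z)=\alpha+I(U;Y)-I(U;Z)$$
gives the point $(H(X|Y),\Delta_1)$. Applying this to blocks of length $n$ gives $(H(X|Y),\Delta_n)$.

Conversely, $nR\ge I(X^n;M|Y^n)\ge nH(X|Y)-n\epsilon$. The leakage rate equals $I(X;Z)+g(M)$, and
$$ng(M)=I(X^n;M|Y^n)-nf(M)-I(M;Y^n|X^n,Z^n)\ge n\big(\alpha-f(M)-\epsilon\big).$$
So the leakage rate is at least $\Delta_n-\epsilon$. By Fano's inequality, $\epsilon$ vanishes with the Hamming distortion. ∎

### B. Uncomputability of the R.D.I. region

The following is our main result.

**Proposition 2.** *Fix $\kappa>0$. No algorithm, given a cipher source, outputs a number within $\kappa$ of $\Delta^*$. Any oracle that does so decides the halting problem.*

The proof is given in Section IV-C.

**Corollary 1.** *Let $F$ be a function of the pmf that can be computed to any accuracy. Then $|F-\Delta^*|$ is unbounded over cipher sources. In particular:*

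1. *$\Delta^*$ has no single-letter or finite-letter formula.*
2. *For every fixed $n$, the gap $\Delta_n-\Delta^*$ is unbounded.*
3. *Every computable outer bound is loose by arbitrarily many bits for some source.*

Here a finite-letter formula is built from entropies by rational linear combinations, maxima and minima. Its test channels range freely over alphabets whose sizes, like the number of letters, are computable from the source.

*Proof.* A bounded difference would contradict Proposition 2. Finite-letter formulas can be evaluated by grid search. This includes $\Delta_n$, since the support lemma [15] allows $|\mathcal U|\le|\mathcal X|^n|\mathcal Y|^n+1$. ∎

*Remark 1.* Any model that contains Figure 1 is uncomputable as well. Examples are the general framework in [7] and the remote source model of [6] with stochastic encoding.

## IV. Guessing game setting

### A. From Turing machines to games

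Let $\mathcal P$ be the set of limits of profiles along sequences of strategies whose cost tends to zero. It is nonempty and compact. It is also convex, because concatenating independent strategies averages their profiles and costs.

**Proposition 3.** *From a Turing machine one can compute a game, an integer $d$ and a rational polytope $\mathcal A$ of profiles with these properties.*

1. *If the machine halts, some point of $\mathcal A$ is a limit of profiles of $d$-local strategies.*
2. *If it does not halt, then $\mathcal A\cap\mathcal P=\emptyset$.*

The proof is in Appendix A. In outline, a target bit can be guessed with frequency at most $\eta$, and equality forces it to come from a single site. This produces permutations.

Relations among the permutations are enforced by *tokens*. A token is a label bit that goes to one of two targets, according to a random mode. It cannot go to both, because $T$ is uniform. To guess it, each of the two positions must know the mode, so both must draw on the same sites.

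### B. From games to sources

For a source, define
$$G=\sup_{n,U}\,[f(U)-g(U)]=\sup_{n,U}\frac1n\big[2I(U;Z^n)-I(U;X^n,Z^n)-I(U;Y^n)\big].$$

**Proposition 4.** *Given a game, an integer $d$, a rational payoff $c$ and a rational $\epsilon>0$, one can compute a cipher source and a rational $c_0$ such that*
$$\sup_{d\text{-local}}\langle c,q\rangle-\epsilon\;\le\;G+c_0\;\le\;\sup_{\text{all strategies}}\big\{\langle c,q\rangle-\rho/2\big\}+\epsilon.$$

The proof is in Appendix C. Labels are placed in $X$ and targets in $Y$, so that $G$ charges for their deficiencies. The difficulty is to reward a guess, since a memoryless channel cannot see the views at other positions.

We let $Z_j$ reveal a number of keys from $Y_j$, where that number encodes $V_j$. The variable $U$ can use these keys to encrypt a secret at position $i$ many times. The first ciphertext that can be opened then names the guess, and rare tests convert it into a payoff. The number of revealed keys is spread over a long range, which prevents $U$ from exploiting the keys in other ways.

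### C. Proof of Proposition 2

Assume an oracle that approximates $\Delta^*$ within $\kappa$. Independent copies of $U$ give $\Delta_{kn}\le\Delta_n$, so the $k$-fold product source has minimum leakage rate $k\Delta^*$. Hence the oracle computes $\Delta^*$ to any accuracy.

It also computes $G$. Let $\phi(a)=\inf_{n,U}\max\{g,a-f\}$. Append independent uniform variables with $k$ and $k'$ values to $X$ and $Y$, respectively. Ignoring the appended variables does not increase $g$ or decrease $f$. The new cipher source therefore has minimum leakage rate
$$I(X;Z)+\phi\big(\alpha+\log(k/k')\big).$$
These arguments are dense in $\mathbb R$ and $\phi$ is 1-Lipschitz, so $\phi$ can be computed. Now $2\max\{g,a-f\}\ge a-(f-g)$, with equality at $a=f+g$. Thus
$$G=\sup_a\,[a-2\phi(a)],$$
where it suffices to take $|a|\le\log(|\mathcal X||\mathcal Y||\mathcal Z|)$.

Given a machine, construct the game of Proposition 3. If $\mathcal A$ is empty, the machine does not halt. Otherwise run the machine, and in parallel search for rational $(c,\epsilon)$ whose source in Proposition 4 satisfies
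$$G+c_0<\min_{q\in\mathcal A}\langle c,q\rangle-\epsilon. \tag{1}$$
The oracle can verify a strict inequality in finite time. If the machine halts, (1) never holds.

If it does not halt, separation gives a rational $c$ with $\langle c,q\rangle\ge1$ on $\mathcal A$ and $\langle c,q\rangle\le-1$ on $\mathcal P$. By compactness, there is $\rho_0>0$ such that every strategy of cost below $\rho_0$ has $\langle c,q\rangle\le0$. Choose a rational $\lambda>0$ with $\lambda\max|c|\le\rho_0/2$. For the pair $(\lambda c,\lambda/3)$, the left side of (1) is at most $\lambda/3$ and the right side is at least $2\lambda/3$.

Exactly one of the two processes therefore stops, and this decides halting. ∎

## V. Log-loss and amplification measures

Under log-loss, the decoder outputs a pmf $\hat x$ and pays $-\log\hat x(x)$. The entropy constraint at level $D$ is $\limsup H(X^n|M,Y^n)/n\le D$. The list constraint asks for a list of at most $2^{nD}$ sequences that contains $X^n$ with probability tending to one. For any of these criteria, let $\Delta(D)$ be the minimum leakage rate at unrestricted $R$.

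**Corollary 2.** *For each of the three criteria and every fixed $D\ge0$, no algorithm approximates $\Delta(D)$ within any fixed constant on cipher sources.*

*Proof.* Each criterion implies $H(X^n|M,Y^n)\le n(D+o(1))$, by the nonnegativity of relative entropy or by Fano's inequality for lists. Hence $\Delta(D)\ge\Delta^*-D$ by Proposition 1.

The scheme of that proposition recovers $X^n$ with vanishing error probability. It thus meets all three criteria, after a slight smoothing of the output in the case of log-loss. So $\Delta(D)\le\Delta^*$, and Proposition 2 applies. ∎

*Remark 2.* Under log-loss, the region has a closed form if $X-Y-Z$ or if the decoder knows $Z^n$ [1, Corollaries 2 and 5]. Corollary 2 shows that no formula survives when both assumptions are dropped.

## VI. Conclusion

Superposition coding with a key binned from the shared S.I. is optimal for lossless reconstruction when applied to blocks. No computable block length suffices, however, even for a fixed additive error, and no other computable description of the R.D.I. region exists.

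The alphabets in our construction grow with the machine and the accuracy. We have not shown uncomputability for fixed alphabets, and we have not determined whether the condition $\Delta^*=I(X;Z)$ is decidable.

## Appendix A: Proof of Proposition 3

Let $\mathcal W_0$ be a finite subset of a finitely generated free group, and let $\mathcal G$ be a family of subsets of $\mathcal W_0$. In an action $\sigma$ of the group on a finite set, call a point $i$ *good* if $\{w\in\mathcal W_0:\sigma(w)i=i\}\in\mathcal G$.

**Lemma 1 ([12], [13]).** *From a Turing machine one can compute $(\mathcal W_0,\mathcal G)$ such that the supremum, over finite actions, of the fraction of good points is 1 if the machine halts and is less than 1 otherwise.*

This is the reduction from halting to the sofic value of a subgroup test. It combines [12, Theorem 7.4], proved in [13], with the translation of tailored games into subgroup tests in [12]. A good point is one whose stabilizer passes every challenge of positive probability.

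### Reduction to linear equations

Add a generator $t_\gamma$ for each $\gamma\in\mathcal G$, and let $\mu(w)$ be the fraction of points moved by $w$. Consider the system
$$\begin{aligned}
&\textstyle\sum_\gamma\mu(t_\gamma)=1, &&\mu(t_\gamma t_{\gamma'})=\mu(t_\gamma)+\mu(t_{\gamma'})\quad(\gamma\ne\gamma'),\\
&\mu(t_\gamma w)=\mu(t_\gamma)+\mu(w)\quad(w\in\gamma),\qquad &&\mu(w)=\textstyle\sum_{\gamma\not\ni w}\mu(t_\gamma)\quad(w\in\mathcal W_0).
\end{aligned}\tag{2}$$
Finite actions solve (2) to arbitrary accuracy if and only if the machine halts.

If it halts, take two copies of an action in which almost all points are good. Let $t_\gamma$ swap the two copies of each point with pattern $\gamma$.

Conversely, $\mu(u)+\mu(v)-\mu(uv)$ is at least the fraction of points moved by both $u$ and $v$. So, up to vanishing errors, the supports of the $t_\gamma$ partition the points, and $w$ fixes the support of $t_\gamma$ whenever $w\in\gamma$. The last equation forces $w$ to move all other points. Almost all points are therefore good.

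### Construction of the game

Let $\mathcal W$ consist of the identity 1, the generators and their inverses, and all prefixes of the reduced words in (2). A *pair* is $p=(u,v)$ with $u,v,uv\in\mathcal W$.

A target has the following fields:

- *witnesses* $a_w,b_w$ for each $w\in\mathcal W$;
- witnesses $e_p,e'_p$ and one-bit *slots* $o_p,o'_p$ for each pair $p$.

There are two *control* classes. One has label fields $(a_w)_w$ and the other has label fields $(b_w)_w$. Each pair $p$ has a *data* class, with fields $e_p,e'_p$ and one token bit. List the witnesses class by class and give them lengths $2,4,8,\dots$.

The *guards* of $o_p$ are $a_v,b_{uv},e_p$, and those of $o'_p$ are $a_1,b_u,e'_p$. The *mode* of $p$ in a target is the sum of the first bits of $a_v$ and $b_{uv}$.

The polytope $\mathcal A$ is defined by four linear conditions on the profile.

1. The target is uniform and the guess agrees with it.
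2. Each witness is guessed in full with probability $\eta$, and otherwise not at all.
3. Each slot is guessed with probability $\eta^3/2$, and only when its guards are guessed. The slot $o_p$ is guessed only when the mode of $p$ is 1.
4. The numbers $\mu(w)$ defined by $\mathrm P(a_1\text{ guessed},\ a_w\text{ not guessed})=\eta(1-\eta)\mu(w)$ satisfy (2).

### Achievability

Take an action $\sigma$ on $[n]$ and uniform labels. Copy $a_w$ and $b_w$ of $T_i$ from the labels at position $\sigma(w)i$.

For $p=(u,v)$ and $j=\sigma(v)i$, copy $e_p$ of $T_i$ and $e'_p$ of $T_j$ from the class-$p$ label at position $j$. Send its token to $o_p$ of $T_i$ if the mode of $p$ in $T_i$ is 1, and to $o'_p$ of $T_j$ otherwise. Fill the other slot with a fresh bit. Then $T$ is uniform.

The guards of these two slots come from the same three sites, which determine the mode. Guess every witness whose site is revealed. Guess a slot when its three sites are revealed and it holds the token. This strategy is $|\mathcal W|$-local. It satisfies conditions 1–3, and its numbers $\mu(w)$ are those of $\sigma$. This proves part 1.

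### Converse

Take strategies with cost tending to zero and profiles tending to a point of $\mathcal A$. We show that the machine halts. By concatenation, we may assume $n\to\infty$. Sizes of random sets are understood in expectation, and "almost always" means with $o(n)$ exceptions in expectation.

**Lemma 2.** *Let $W=(W_i)_{i\in[n]}$ be one fixed witness bit, read from all the targets.*

*(a) A guess of $W$ with $o(n)$ errors and entropy $o(n)$ given $(\Theta,S,L_S)$ covers at most $\eta n+o(n)$ bits.*

*(b) One can enlarge $\Theta$, keeping the cost $o(1)$, so that it determines a map $\pi$ from $[n]$ to the sites for which, almost always, $W_i$ is guessed exactly when $\pi(i)\in S$.*

The proof is in Appendix B. Apply (b) to each witness bit in turn, and call $\pi(i)$ the *host* of the bit. The bits of a witness are guessed together, so they almost always have the same host. We thus have one host map $\pi_e$ for each witness $e$.

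The hosts of a slot are those of its guards. Almost always, a slot is guessed only if all its hosts are revealed. Write $\#(F)$ for the expected number of guessed bits in a set $F$ of target bits.

**Lemma 3.** *Let $\mathcal D$ be a set of sites. Let $\Omega$ be a function of $(\Theta,L,T)$ that determines $\Theta$ and the labels outside $\mathcal D$, with $\delta(L_{\mathcal D}|\Omega)=o(n)$. Let $\Omega$ determine $J\subseteq\mathcal D$ and a set $F$ of target bits, each with $k$ distinct hosts, none in $\mathcal D\setminus J$. Then*
$$\#(F)\le\eta^k\big[(1-\eta)\,\delta(T_F|\Omega,L_J)+\eta\,\delta(T_F|\Omega,L)\big]+o(n).$$
*In particular, if $\#(F)=\eta^k|F|+o(n)$, then $H(T_F|\Omega,L_J)=o(n)$.*

*Proof.* Let $S'=S\cap(\mathcal D\setminus J)$ and $\Omega'=(\Omega,L_J,S\setminus S')$. The set $F'$ of bits of $F$ whose hosts are all revealed is determined by $\Omega'$. Since $H(K|\Omega',S',L_{S'})=o(n)$, (D3) and (D2) give
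$$\begin{aligned}
\#(F)-o(n)&\le\delta(T_{F'},L_{S'}|\Omega',S')\\
&\le(1-\eta)\,\delta(T_{F'}|\Omega')+\eta\,\delta(T_{F'},L_{\mathcal D\setminus J}|\Omega').
\end{aligned}$$
The last deficiency is $\delta(T_{F'}|\Omega',L)+o(n)$. Now apply (D2) to $F'$, which contains each bit of $F$ with probability $\eta^k$. ∎

**Step 1: the host maps are bijections.** Apply Lemma 3 with $\Omega=\Theta$ and $\mathcal D$ the set of all sites. The witness bits hosted in $J$ are nearly uniform and nearly determined by $L_J$. Their number is therefore at most the length of $L_J$ plus $o(n)$.

It follows that only $o(n)$ sites host more witness bits than their label length. It also follows that any $o(n)$ sites determined by $\Theta$ host $o(n)$ witness bits.

Now treat the witnesses from longest to shortest. Suppose that each witness longer than $e$ is hosted once at almost every site of its own class. Sites of later classes then have at most one bit left. Sites of earlier classes are too short for $e$. Sites of the class of $e$ have room for only one copy of it. Hence, after $o(n)$ changes, $\pi_e$ is a bijection onto the sites of its class.

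**Step 2: the slots reveal the mode.** Let $\mathcal D$ be the set of data sites, and put $n'=|\mathcal D|$. Each data site hosts one slot $o_p$ and one slot $o'_p$. Define its mode as the mode of $p$ in the target containing the former.

Let $\Omega$ consist of $\Theta$, the control labels, and all the target fields $a_w,b_w$. By Lemma 3, these fields have entropy $o(n)$ given $\Theta$ and the control labels. Both collections are nearly uniform and have the same length, so the reverse conditional entropy is also $o(n)$. Thus $L_{\mathcal D}$, and the remaining target bits, each have deficiency $o(n)$ given $\Omega$.

For any $J\subseteq\mathcal D$ determined by $\Omega$, conditioning on $L_J$ raises the latter deficiency by at most the length of $L_J$. By Lemma 3, the witnesses hosted in $J$ account for all but $|J|+o(n)$ of this. Hence
$$\delta(\text{all slots}\,|\,\Omega,L_J)\le|J|+o(n). \tag{3}$$

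Let $J$ be the set of data sites of mode 1, so that $|J|=n'/2+o(n)$. Let $F_1$ and $F_2$ be the unprimed and primed slots hosted in $J$. Let $F_0$ be the other primed slots. Condition 3 gives
$$\#(F_1)=\eta^3n'/2+o(n),\qquad \#(F_2)+\#(F_0)=\eta^3n'/2+o(n).$$
Lemma 3 gives $H(T_{F_1}|\Omega,L_J)=o(n)$. Applying (3) to $J$ and to $\mathcal D$, we obtain
$$\delta(T_{F_2}|\Omega,L_J)=o(n),\qquad d_2+d_0\le n'/2+o(n),$$
where $d_r=\delta(T_{F_r}|\Omega,L)$.

Lemma 3 now gives $\#(F_2)\le\eta^4d_2+o(n)$ and, with $\mathcal D$ in place of $J$, $\#(F_0)\le\eta^3d_0+o(n)$. These inequalities force $d_2=o(n)$. Thus $\#(F_2)=o(n)$ and $\#(F_0)=\eta^3|F_0|+o(n)$.

In other words, a primed slot whose hosts are revealed is, almost always, guessed exactly when its data site has mode 0.

**Step 3: the permutations compose.** Fix $p=(u,v)$ and let $\tau=\pi_{e'_p}^{-1}\pi_{e_p}$. Suppose $\pi_{a_v}(i)\ne\pi_{a_1}(\tau i)$. With probability at least $\eta^4(1-\eta)$, the three hosts of $o'_p$ in $T_{\tau i}$ and the site $\pi_{b_{uv}}(i)$ are revealed, while $\pi_{a_v}(i)$ is not.

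On this event, Step 2 shows that $K$ gives the mode of $p$ in $T_i$. It also gives $b_{uv}$, and hence the first bit of $a_v$. This enlarges the guess of that bit beyond the $\eta n$ copies whose hosts are revealed. By Lemma 2(a), there can be only $o(n)$ such $i$. The same argument applies with $a$ and $b$ exchanged.

Write $\approx$ for agreement almost always, and put $\sigma_w=\pi_{a_1}^{-1}\pi_{a_w}$. We have shown $\tau\approx\sigma_v$ and
$$\pi_{b_{uv}}\approx\pi_{b_u}\sigma_v.$$
The case $u=1$ gives $\pi_{b_v}\approx\pi_{b_1}\sigma_v$. Therefore $\sigma_{uv}\approx\sigma_u\sigma_v$ for all pairs.

Let $\sigma$ be the action defined by the permutations assigned to the generators. Induction on prefixes gives $\sigma(w)\approx\sigma_w$ on $\mathcal W$. The number $\mu(w)$ in condition 4 is thus the expected fraction of points moved by $\sigma(w)$, up to $o(1)$. Disjoint unions of realizations of $\sigma$ solve (2) to arbitrary accuracy, so the machine halts. ∎

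## Appendix B: Proof of Lemma 2

By (D2),
$$\delta(W|\Theta,S,L_S)\le\delta(W|\Theta)+\eta\,\delta(L|\Theta,W)\le\eta n+o(n).$$
Conditioning also on the guess adds $o(n)$, so (D3) proves (a).

For (b), write the part of the guess that concerns $W$ as a function $K(S)$ of $S$ and a variable $\omega$. Here $\omega$ contains $(\Theta,L,T)$ and is independent of $S$. Let $A(S)$ be the set of guessed indices. Since $|A(S)|=\eta n+o(n)$, these indices exhaust the bound above, and
$$\delta\big(W_{A(S)^c}\,\big|\,\Theta,S,K(S)\big)=o(n). \tag{4}$$

**Step 1: disjoint samples give disjoint guesses.** Partition the sites uniformly at random into $S_1,\dots,S_4$, independently of $\omega$ and $S$. Put $\Omega=(\Theta,S_1,\dots,S_4)$ and $K^r=K(S_r)$. Then
$$I(K^1;K^2|\Omega)\le I(L_{S_1};L_{S_2}|\Omega)+o(n)\le\delta(L|\Theta)+o(n)=o(n).$$

We use a pinning argument, as in [17]. Choose $t=o(n)$ so that this information is $o(t)$, and order $[n]$ uniformly at random as $i_1,i_2,\dots$. Let $\Omega_k$ consist of $\Omega$, the indices $i_1,\dots,i_k$, and the entries of $K^1,K^2$ at $i_1,\dots,i_{k-1}$. The chain rule gives
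$$\sum_{k\le t}I(K^1_{i_k};K^2_{i_k}|\Omega_k)\le I(K^1;K^2|\Omega).$$
Fix a $k\le t$ whose term is $o(1)$.

Let $\chi=(-1)^{W_{i_k}}$. Let $\chi_r$ be its guess according to $K^r$, with $\chi_r=0$ if there is none. The pinned entries have entropy at most $t\log9=o(n)$. By Pinsker's inequality, the near uniformity of $W$ and (4) imply that both $\mathrm E[\chi|\Omega_k]$ and $\mathrm E[\chi\,1\{\chi_1=0\}|\Omega_k]$ tend to zero in $L^1$.

Errors are rare, so $\mathrm E[\chi_1|\Omega_k]$ also tends to zero in $L^1$. The near independence of $\chi_1$ and $\chi_2$ given $\Omega_k$ then yields $\mathrm E[\chi_1\chi_2]=o(1)$. But this mean equals the probability that both guess, up to $o(1)$.

Hence $|A(S_1)\cap A(S_2)|=o(n)$. The four sets $A(S_r)$ each have size $n/4+o(n)$, so they partition $[n]$ up to $o(n)$ exceptions.

**Step 2: each bit has one host.** This step follows the spectral method of [18], [19]. For all but a vanishing fraction of pairs $(\omega,i)$, the index $i$ lies in exactly one $A(S_r)$ with probability $1-o(1)$. Fix such a pair, and put
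$$\varphi(S)=\tfrac4{\sqrt3}\big(1\{i\in A(S)\}-\tfrac14\big),\qquad \zeta_j(S)=\tfrac4{\sqrt3}\big(1\{j\in S\}-\tfrac14\big).$$
Then $\mathrm E\varphi^2=1+o(1)$ and $\mathrm E[\varphi(S_1)\varphi(S_2)]=-\frac13+o(1)$.

Expand $\varphi$ in the orthonormal products of the $\zeta_j$, and let $w_k$ be its squared norm in degree $k$. The last correlation equals $\sum_k(-1/3)^kw_k$, which forces $w_1=1-o(1)$. Thus $\varphi$ is within $o(1)$ in $L^2$ of its linear part $\sum_j\lambda_j\zeta_j$.

Both functions have bounded fourth moments, so their third moments agree up to $o(1)$. Since $\mathrm E\zeta_j^3=2/\sqrt3$ and $\mathrm E\varphi^3=2/\sqrt3+o(1)$, we get $\sum_j\lambda_j^3=1+o(1)$. Together with $\sum_j\lambda_j^2=1+o(1)$, this gives $\max_j\lambda_j=1+o(1)$.

Let $\pi(i)$ be the maximizing site, chosen arbitrarily for the exceptional pairs. The map $\pi$ depends on $\omega$, and $A(S)$ differs from $\pi^{-1}(S)$ in $o(n)$ elements.

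**Step 3: few sites host few bits.** Let $J$ be a random set of $o(n)$ sites, with $(J,\omega)$ independent of $S$. Obtain $S'$ by resampling $S$ on $J$. The combined guess $K(S)\cup K(S')$ has $o(n)$ errors and entropy $o(n)$ given $(\Theta,S,L_S)$. It covers
$$\eta n+\eta(1-\eta)|\pi^{-1}(J)|+o(n)$$
bits. By (a), $|\pi^{-1}(J)|=o(n)$.

**Step 4: removing the dependence on $\omega$.** The set $A^*=\pi^{-1}(S_1)$ has entropy $o(n)$ given $(\Omega,L_{S_1})$. It is the complement of the other three preimages, so it also has entropy $o(n)$ given $(\Omega,L_{S_1^c})$. Hence
$$H(A^*|\Theta,S_1)=H(A^*|\Omega)\le I(L_{S_1};L_{S_1^c}|\Omega)+o(n)=o(n).$$

Draw $\pi'$ afresh from the conditional law of $\pi$ given $(\Theta,S_1,A^*)$. Then $I(\omega;\pi'|\Theta)=o(n)$, so adding $\pi'$ to $\Theta$ keeps the cost $o(1)$. Each of $\pi,\pi'$ is independent of $S_1$ given $\Theta$. Therefore
$$I(S_1;\pi,\pi'|\Theta)\le I(\pi;\pi'|\Theta,S_1)\le H(A^*|\Theta,S_1)=o(n).$$

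Join $\pi(i)$ to $\pi'(i)$ by an edge whenever they differ, and let $J$ be the set of endpoints. Since $\pi^{-1}(S_1)=\pi'^{-1}(S_1)$, each component of this graph lies entirely inside or outside $S_1$. For a component of $k\ge2$ sites, that event has prior probability $4^{-k}+(3/4)^k\le(5/8)^{k/2}$. Thus
$$\tfrac12\log(8/5)\,|J|\le I(S_1;\pi,\pi'|\Theta)=o(n).$$
By Step 3, $\pi$ and $\pi'$ agree almost always. So $\pi'$ is the required map. ∎

## Appendix C: Proof of Proposition 4

### Construction of the source

Number the possible views $0,\dots,v-1$. Choose a rational $\nu\in(0,1/2]$ with $2\nu\ell\le\epsilon/2$. Then choose $N$ with $2d\max|c|\,(1-\nu)^N\le\epsilon/2$.

List all pairs consisting of a vector $\mathbf r\in\{0,\dots,Nv-1\}^d$ and a guess, in nonincreasing order of $\sum_ar_a$. Number them $1,\dots,m$, and let entry $m+1$ carry the empty guess. Let $c_k(t)$ be the payoff of the guess in entry $k$ against target $t$. Let $c_0$ be the mean of $c_{m+1}(t)$ over uniform $t$. For $k\in[m]$, put
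$$\beta_{\{0,\dots,k\}}(t)=c_k(t)-c_{k+1}(t),\qquad \beta_{\{1,\dots,k\}}(t)=-\beta_{\{0,\dots,k\}}(t).$$
Sums over $Q$ run over these $2m$ sets. Let $\bar\beta=\max_t\sum_Q|\beta_Q(t)|$.

The last parameter is a large integer $B$. All constants in $O(\cdot)$ below are computable and independent of $B$, $n$ and $U$.

One source symbol is
$$X=(L,x),\qquad Y=(T,\xi,y),$$
with all parts independent and uniform.

- $L$ holds one label of each class, and $T$ is a target.
- $x$ and $y$ are arrays with $B^2$ rows, columns $0,\dots,m$, and entries in $\{0,1\}^B$. Put $s=x+y$.
- $\xi$ consists of $Nv$ *cells*. Each cell holds $dm$ *keys*, indexed by $(a,k)\in[d]\times[m]$. Each key has the size of one column.

The output $Z$ consists of the following three parts, together with all the channel's randomness $\Sigma$.

1. **Display.** Reveal each label with probability $\eta$, giving the view $V$. Draw $h\ge1$ with $\mathrm P(h=k)=\nu(1-\nu)^{k-1}$, recording only $\min(h,N+1)$. Put $r=(N-h)v+V$ if $h\le N$, and $r=0$ otherwise. Output $P=(V,\text{the first }r\text{ cells})$.
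2. **Rows.** Draw a uniform invertible $B^2\times B^2$ binary matrix $\Gamma$. Write $s^a,y^a$ for row $a$ of $\Gamma s,\Gamma y$. Output $s^1$ and $y^2$.
3. **Audit.** With probability $\bar\beta/B$, output $T$ and select a set $Q$ of columns. Given $T=t$, an audit with set $Q$ has total probability $|\beta_Q(t)|/B$, and any remaining audit probability goes to $Q=\emptyset$. Output $s^3_Q$ if $\beta_Q(t)>0$, and $y^3_Q$ otherwise.

The set $Q$ is selected from $t$ and a finite random variable independent of the source. Thus $\Sigma$ is independent of $(X,Y)$, and we have a cipher source. Note that $(X,Z)$ determines $s^2$ and every audited $s^3_Q$.

From now on, symbols without a position index denote sequences of length $n$.

### Converse

Fix $U$. Write $\delta'$ for deficiency conditioned also on $(U,\Sigma)$. For a part of the source that is uniform given the other conditioning, $\delta'$ equals its conditional mutual information with $U$.

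**Step 1: removing the rows of $y$.** Let $Z'$ be $Z$ without the rows of $y$. Let $Z''$ be $Z'$ together with $L$, $s^2$ and all audited $s^3_Q$. Then $Z''$ is a function of $(X,Z)$.

At each position, consider the rows of $\Gamma$ that $Z'$ does not use to show $s$. Their order is uniform given everything else. Each is therefore used to show $y$ with probability at most $2/(B^2-2)$. By (D2) and (D1),
$$I(U;Z|Z')\le\frac{2\,\delta(y|U,Z')}{B^2-2}\le\frac{2}{B^2-2}\big[I(U;y|T,\xi)+n\ell+2n(m+1)B\big].$$
Since $I(U;Y)=I(U;T,\xi)+I(U;y|T,\xi)$, for $B\ge3$ we obtain
$$n(f-g)\le2I(U;Z')-I(U;Z'')-I(U;T,\xi)+O(n/B).$$

**Step 2: splitting the objective.** Let $C$ consist of $U$, $P$ and the randomness of the first two parts of the channel. The audit randomness is independent of $C$ and the source.

Put $s^*=s^1+s^3$. The law of each $\Gamma_i$ is invariant under invertible row operations. So all rows have the same entropy given $C$, and
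$$\Lambda:=I(s^1;s^2|C)=I(s^1;s^3|C)=I(s^1;s^*|C)=I(s^3;s^*|C).$$

Let $A$ be the collection of audited blocks $s^3_{i,Q}$, and let $A^+$ be those shown in $Z$. The audited targets $T_{\rm aud}$ have $O(n/B)$ bits on average. The chain rule and (D1) give
$$\begin{aligned}
I(U;Z')&\le I(U;P|\Sigma)+\delta'(s^1|P)+\delta'(A^+|P,s^1,T_{\rm aud})+O(n/B),\\
I(U;Z'')&\ge I(U;L,P|\Sigma)+\delta'(s^1,s^2|P)+\delta'(A|P,s^1,T_{\rm aud}).
\end{aligned}$$
Since $\delta'(s^1,s^2|P)=2\delta'(s^1|P)+\Lambda$,
$$n(f-g)\le G_1+G_2-\Lambda+O(n/B), \tag{5}$$
where
$$\begin{aligned}
G_1&=2I(U;P|\Sigma)-I(U;L,P|\Sigma)-I(U;T,\xi),\\
G_2&=2\delta'(A^+|P,s^1,T_{\rm aud})-\delta'(A|P,s^1,T_{\rm aud}).
\end{aligned}$$

**Step 3: the display.** At each position, let $\xi^-$ be the first $(N-h)^+v$ cells and $\xi^+$ the first $(N-h+1)^+v$ cells. Let $\xi^c$ be the cells outside $\xi^+$. The displayed cells contain $\xi^-$ and are contained in $\xi^+$. By (D2),
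$$I(U;P|\Sigma)\le\delta'(\xi^+)+\tfrac14\delta'(L|\xi^+).$$

The variable $h-1$ is zero with probability $\nu$, and otherwise has the law of $h$. So the cells of $\xi^+$ can be selected by taking an independent copy of $\xi^-$ and, at each position, adding all remaining cells with probability $\nu$. By (D2),
$$\delta'(L,\xi^+)\le(1-\nu)\,\delta'(L,\xi^-)+\nu\,\delta'(L,\xi).$$
Rearranging and using (D1), we get
$$I(U;L,P|\Sigma)\ge\delta'(L,\xi^-)\ge\delta'(L,\xi^+)-2\nu\big[\delta'(\xi^c|\xi^+)+n\ell\big].$$
Also, $I(U;T,\xi)\ge\delta'(\xi^+)+\delta'(T|\xi^+)+\delta'(\xi^c|\xi^+)$. These bounds combine to give
$$G_1\le-\tfrac12\delta'(L|\xi^+)-\delta'(T|\xi^+)+2\nu\ell n. \tag{6}$$

**Step 4: the audits.** Put $C_i=(C,s^1,T,s^3_{<i})$. By the symmetry of the rows at position $i$,
$$\sum_iH(s^3_i|C,s^1)\le\sum_iH(s^3_i|C,s^1_{<i})=H(s^1|C)=H(s^3|C).$$
On the other hand, $\sum_iH(s^3_i|C_i)=H(s^3|C,s^1,T)\ge H(s^3|C)-\Lambda-n\ell'$. Therefore
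$$\sum_iI(s^3_i;C_i|C,s^1)\le\Lambda+n\ell'. \tag{7}$$

Let $e_{i,Q}$ be the deficiency of the law of $s^3_{i,Q}$ given the realized value of $C_i$. Expand both terms of $G_2$ by the chain rule over positions. Apart from the audit randomness, the conditioning at an audited position $i$ lies between $(C,s^1,T_i)$ and $C_i$.

Replace it by $C_i$. Given $T_i$, each audit has probability $O(1/B)$, so by (7) the total change is $O((n+\Lambda)/B)$. Hence
$$G_2\le\frac1B\sum_{i,Q}\mathrm E\big[\beta_Q(T_i)\,e_{i,Q}\big]+O\Big(\frac{n+\Lambda}B\Big). \tag{8}$$

**Step 5: extracting guesses.** For $k\in[m]$ and $a\in\{3,*\}$, define
$$\begin{aligned}
u_{ik}&=B+\log p(s^3_{i,0}\mid s^3_{i,1},\dots,s^3_{i,k},C_i),\\
u^a_{ik}&=B+\log p(s^a_{i,0}\mid s^a_{i,1},\dots,s^a_{i,k},C,s^a_{<i}).
\end{aligned}$$
Then $\mathrm E[u_{ik}|C_i]=e_{i,\{0,\dots,k\}}-e_{i,\{1,\dots,k\}}$. Since $C_i$ contains $s^1$, the value $u_{ik}$ is unchanged if $s^3$ is replaced by $s^*$ throughout.

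If $\mathrm E\,2^{-\iota}\le1$, the negative part of $\iota$ has mean at most 1. This applies to $u_{i1}$, to $u_{i,k+1}-u_{ik}$, and to $u_{ik}-u^a_{ik}$. The last of these has mean at most $I(s^a_i;s^1,T|C,s^a_{<i})$. So, for each $k$ and $a$,
$$\sum_i\mathrm E|u_{ik}-u^a_{ik}|\le\Lambda+n\ell'+2n. \tag{9}$$
Likewise, $\bar u_{ik}=\max(0,u_{i1},\dots,u_{ik})\in[0,B]$ satisfies $\mathrm E|\bar u_{ik}-u_{ik}|\le m$.

Draw independent thresholds $\theta_i$ uniformly from $[B]$. Let $k_i$ be the first $k$ with $u_{ik}\ge\theta_i$, or $m+1$ if there is none. Define $k^a_i$ in the same way from $u^a_{ik}$. Over the threshold, the event $k_i\le k$ has probability $\lfloor\bar u_{ik}\rfloor/B$. Summation by parts in (8) gives
$$G_2+nc_0\le\sum_i\mathrm E\,c_{k_i}(T_i)+O\Big(\frac{n+\Lambda}B\Big). \tag{10}$$

By (9), $\sum_i\mathrm P(k^a_i\ne k_i)=O((n+\Lambda)/B)$. We may therefore replace $k_i$ by $k^3_i$ in (10). Given $(C,\theta)$, the sequences $k^3$ and $k^*$ are functions of $s^3$ and $s^*$, respectively. Fano's inequality now gives
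$$H(k^3|C,\theta)\le I(k^3;k^*|C,\theta)+H(k^3|k^*)\le\Lambda+O\Big(\frac{n+\Lambda}{\sqrt B}\Big). \tag{11}$$

Let $K_i$ be the guess in entry $k^3_i$, and let $\Theta=(U,\min(h,N+1),\Gamma,\xi^+,\theta)$. The set $S$ of revealed sites is independent of $(\Theta,L,T)$, so this is a strategy. Moreover, $(\Theta,S,L_S)$ determines $(C,\theta)$. Combining (5), (6), (10) and (11),
$$n(f-g+c_0)\le n\big(\langle c,q\rangle-\rho/2\big)-\frac\Lambda2+2\nu\ell n+O\Big(\frac{n+\Lambda}{\sqrt B}\Big).$$
For a computably large $B$, the last term is at most $\Lambda/2+n\epsilon/2$. This proves the upper bound.

### Achievability

Take a $d$-local strategy with labels $L^\circ$ and targets $T$. Let $\xi$, $x$ and $U=(U_1,U_2)$ be uniform and independent of each other and of $(L^\circ,T)$. Set
$$L=L^\circ+U_1,\qquad s=s^\circ+U_2,\qquad y=x+s,$$
where $s^\circ$ is defined as follows.

For entry $k$ with vector $\mathbf r$, read $r_a\bmod v$ as a view of $L$ at position $\sigma_a(i)$. Subtract $U_1$ to obtain a view of $L^\circ$. Call the entry *active at $i$* if the strategy, given these $d$ views, makes the guess in that entry.

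Let column 0 of $s_i^\circ$, and all its inactive columns, be fresh and uniform. For an active entry $k$, set
$$s^\circ_{i,k}=s^\circ_{i,0}+\sum_{a:\,r_a>0}\big(\text{key }(a,k)\text{ of cell }r_a\text{ at position }\sigma_a(i)\big).$$
No key is used twice, because the $\sigma_a$ are permutations.

The shifts $U_1,U_2$ make $(X,Y)$ uniform, as required. Also, $U$ is independent of $Y$, and it is independent of $(\Sigma,L,x,P)$.

Call an active entry *open* if all its keys are displayed. Given $(U,\Sigma,P)$, each open column equals column 0 plus a known constant. Column 0 and the other columns are independent and uniform. Thus the rows of the arrays $\Gamma_is_i$ are independent, within and across positions. Further conditioning on $(L,T,x)$ does not change this law.

Let $k_i$ be the first open entry at position $i$. Then
$$e_{i,\{0,\dots,k\}}-e_{i,\{1,\dots,k\}}=B\cdot1\{k\ge k_i\}.$$
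The chain rule gives
$$\begin{aligned}
I(U;Z)&\ge\delta'(s^1|P)+\frac1B\sum_{i,Q}\mathrm E\big[\beta_Q(T_i)^+e_{i,Q}\big],\\
I(U;X,Z)&\le2\delta'(s^1|P)+\frac1B\sum_{i,Q}\mathrm E\big[|\beta_Q(T_i)|\,e_{i,Q}\big]+\frac{n\ell'\bar\beta}B.
\end{aligned}$$
Since $I(U;Y)=0$,
$$f-g+c_0\ge\frac1n\sum_i\mathrm E\,c_{k_i}(T_i)-\frac{\ell'\bar\beta}B.$$

By the order of the list, the vector of entry $k_i$ is the vector of numbers of cells actually displayed at $\sigma_1(i),\dots,\sigma_d(i)$. Its guess is therefore that of the local strategy, unless $h>N$ at one of those positions. This exception has probability at most $d(1-\nu)^N$.

Taking $B\ge2\ell'\bar\beta/\epsilon$ gives $f-g+c_0\ge\langle c,q\rangle-\epsilon$, which proves the lower bound. ∎
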